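\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lc}{l^*}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
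\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Limit mixed Hodge numbers in toric varieties]{Limit mixed Hodge numbers of hypersurfaces in arbitrary toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical geometry, monodromy, Hodge theory, toric varieties, Ehrhart theory, intersection cohomology}

\begin{abstract}
Katz and Stapledon computed the refined limit mixed Hodge numbers of a family of sch\"on hypersurfaces of a torus. For the closure of the family in a toric variety, their method gives an alternating sum over the cohomology groups. We compute each group, for every toric variety and every Newton polytope. The toric variety may be singular or non-complete, and the closure need not be $\Q$-Cartier or transverse to the orbits. Each face of the polytope contributes its local limit mixed $h^*$-polynomial, multiplied by the Poincar\'e polynomial of an explicit complex that does not depend on the degeneration. The formula comes from a decomposition of variations of Hodge structure, and it extends to degenerations with several parameters. Examples show that these complexes cannot be read off from face posets, and that the tropical formula for the motivic nearby fiber has no refined analogue in higher codimension.
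\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\K$ be the field of germs at the origin of meromorphic functions of a complex variable $t$. We think of a variety $X$ over $\K$ as a family over a small punctured disc. Its cohomology with compact supports $H = H^m_c(X_\infty)$ carries a Hodge filtration $F^\bullet$, a Deligne weight filtration $W_\bullet$ and a monodromy weight filtration $M_\bullet$, together with the semisimple part of monodromy. The \define{refined limit mixed Hodge numbers} are the coefficients of
\[
E(H;u,v,w) = \sum_{p,q,r} \sum_{\alpha \in \Q/\Z} \dim \big( \Gr_F^p \Gr^M_{p+q} \Gr^W_r H \big)_\alpha \, [\alpha] \, u^p v^q w^r,
\]
where $\alpha$ labels the eigenvalue $e^{2\pi i \alpha}$. They determine the mixed Hodge numbers of a general fiber, and the Jordan form of monodromy on each $\Gr^W_r H$.

Two theorems of Katz and Stapledon approach these numbers through tropical geometry. Let $T$ be a torus of dimension $n$, and let $X^\circ \subseteq T_\K$ be \define{sch\"on}, which means that all its initial degenerations are smooth. The first theorem \cite[Theorem~1.2]{KS} expresses the motivic nearby fiber of $X^\circ$ as an alternating sum of initial degenerations. This gives the alternating sum over $m$ of the polynomials above, at $w = 1$. The second \cite[Theorem~1.5]{KS} recovers the variable $w$ when $X^\circ = \{ f = 0 \}$ is a hypersurface. Stapledon \cite{Sta} added the eigenvalues to both. Let $P$ be the Newton polytope of $f$, and let $\nu: P \to \R$ be the convex function determined by the orders of vanishing of its coefficients. If $\dim P = n$, the second theorem reads
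\begin{equation}\label{e:KS}
uvw^2 \sum_m (-1)^m E(H^m_c(X^\circ_\infty)) = (uvw^2 - 1)^n + (-1)^{n+1} h^*(P,\nu;u,v,w),
\end{equation}
where
\begin{equation}\label{e:hstar}
h^*(P,\nu;u,v,w) = \sum_{Q \subseteq P} w^{\dim Q + 1} \lc(Q,\nu;u,v) \, g([Q,P];uvw^2).
\end{equation}
Here $Q$ runs over the faces of $P$, including the empty face, and $g$ is Stanley's $g$-polynomial. The \define{local limit mixed $h^*$-polynomial} $\lc(Q,\nu;u,v)$ is an Ehrhart-theoretic invariant of $(Q,\nu|_Q)$, defined in \cite[Section~4]{KS} and, with eigenvalues, in \cite{Sta}.

By the weak Lefschetz theorem, \eqref{e:KS} determines every cohomology group of $X^\circ$. The situation changes when we pass to the closure $X$ of $X^\circ$ in a toric variety $Y$. Additivity still gives the alternating sum, but the same Hodge structure may now occur in several degrees and cancel. As is pointed out in \cite[Remark~5.12]{KS}, the individual groups remain undetermined even when $Y$ is the projective toric variety of $P$.

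Our goal is to compute these groups for every $Y$. In Section~\ref{s:pure} we attach to the fan $\Sigma$ of $Y$ and a face $Q$ of $P$ an explicit graded complex of rational vector spaces. It is made of exterior powers and of the combinatorial intersection cohomology of the faces containing $Q$. We write
\[
\beta_Q(s,z) = \sum_{j,m} \beta_{Q,j,m} \, s^j z^m
\]
for the Poincar\'e polynomial of its homology. It depends only on $\Sigma$, $P$ and $Q$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $X^\circ \subseteq T_\K$ be a sch\"on hypersurface with associated pair $(P,\nu)$. Let $Y$ be any toric variety with torus $T$, and let $X$ be the closure of $X^\circ$ in $Y_\K$. Then
\[
uvw^2 \sum_m E(H^m_c(X_\infty);u,v,w) \, z^m = \sum_{Q \subseteq P} w^{\dim Q + 1} \lc(Q,\nu;u,v) \, \beta_Q(uvw^2,z).
\]
\end{theorem}

There is no hypothesis on $\dim P$, and none relating $\Sigma$ to $P$. In particular, $X$ may contain torus orbits and need not be $\Q$-Cartier. Every term on the right has non-negative coefficients. Taking $Y = T$ and $z = -1$ gives back \eqref{e:KS} (Example~\ref{x:torus}).

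Theorem~\ref{t:main} follows from a statement about Hodge structures. Let $\cB$ be the variety of complex Laurent polynomials with Newton polytope $P$ that define sch\"on hypersurfaces. Each non-empty face $Q$ gives a family of hypersurfaces $X_Q^\circ$ over $\cB$, in a torus of dimension $\dim Q$. Set $L_\emptyset = \Q(0)$, set $L_Q = 0$ if $Q$ is a vertex, and otherwise set
\[
L_Q = \big( \Gr^W_{\dim Q - 1} H^{\dim Q - 1}_{c,\prim}(X_Q^\circ) \big)(-1).
\]

\begin{theorem}\label{t:variation}
Let $Y$ be any toric variety with torus $T$, and let $X \to \cB$ be the family of closures in $Y$. For every $m$ there is an isomorphism of polarizable variations of Hodge structure on $\cB$,
\[
\Gr^W \big( H^m_c(X)(-1) \big) \cong \bigoplus_{Q \subseteq P} \bigoplus_j L_Q(-j)^{\oplus \beta_{Q,j,m}}.
\]
\end{theorem}

This can be restricted to any arc in $\cB$, sch\"on or not. We also use it to extend Theorem~\ref{t:main} to degenerations with any number of parameters, each of which brings one more weight filtration (Theorem~\ref{t:iterated}).

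The answer simplifies for the projective closure considered in \cite{KS}. If $Q$ is a non-empty face of codimension $c$, then the quotient of the cone over $P$ by the span of the cone over $Q$ is the cone over a polytope $R$ of dimension $c-1$. Let $f_i$ be the number of $i$-dimensional faces of $R$. Let $\kappa(R)$ be the dimension of the space of functions on the vertices of $R$ that are affine on every facet, modulo affine functions.

\begin{corollary}\label{c:projective}
Suppose that $\dim P = n$ and that $Y$ is the projective toric variety of $P$. For a non-empty face $Q$ of codimension $c \le 4$,
\[
\beta_Q(s,z) = \begin{cases}
z^{n-1} & \text{if } c = 0, \\
0 & \text{if } c = 1,2, \\
(f_0 - 3) s z^{n-1} & \text{if } c = 3, \\
\kappa(R) s z^{n-1} + (\kappa(R) + f_0 - f_2) s z^{n-2} & \text{if } c = 4.
\end{cases}
\]
A non-empty proper face $Q$ of any codimension can contribute to $H^m(X_\infty)$ only if $\dim Q + 2 \le m \le n-1$. In particular, for $m \ne n-1$, the Jordan blocks of monodromy on $\Gr^W H^m(X_\infty)$ have size at most $\max(m-2,1)$.
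\end{corollary}

One would like to go further in two ways, and neither is possible. First, $\beta_Q$ cannot be expressed through face posets. McConnell \cite{McC} showed that the Betti numbers of toric varieties are not combinatorial. In our setting the same phenomenon affects monodromy.

\begin{example}\label{x:intro}
There are two sch\"on hypersurfaces of $(\K^*)^6$ with combinatorially equivalent Newton polytopes and subdivisions whose projective closures behave as follows. For the first, monodromy on $\Gr^W H^4(X_\infty)$ has a Jordan block of size two. For the second, it is trivial. See Example~\ref{x:gyro}.
\end{example}

Second, one may ask for a refinement of \cite[Theorem~1.2]{KS} that retains $w$ for all sch\"on subvarieties. No formula in terms of the tropical variety and the isomorphism classes of the initial degenerations can do this.

\begin{theorem}\label{t:counter}
There are sch\"on curves $C_1, C_2 \subseteq (\K^*)^3$, the first of them disconnected, that have the same tropical variety and satisfy $\init_\omega C_1 \cong \init_\omega C_2$ for every $\omega \in \R^3$, but whose refined limit Hodge-Deligne polynomials $\sum_m (-1)^m E(H^m_c)$ are
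\[
2uvw^2 - (1 + uv)w - 8 \quad \text{and} \quad uvw^2 - 9.
\]
\end{theorem}

We now discuss earlier work. For constant families in a torus, \eqref{e:KS} goes back to Danilov and Khovanski{\u\i} \cite{DK}, Batyrev and Borisov \cite{BB}, and Borisov and Mavlyutov \cite{BM}. In affine space, Stapledon \cite{Sta} treats convenient polytopes. Saito and Takeuchi \cite{ST} remove that hypothesis for the eigenvalues outside an explicit finite set, by showing that they occur in only one degree. Harder and Lee \cite{HL} compute the Hodge filtration, degree by degree, for a class of Landau-Ginzburg models on simplicial toric varieties, using a tropical complex. Kim and Venkatesh \cite{KV} study the Hodge module of a singular toric variety itself, and Reichelt and Walther \cite{RW} compute weight filtrations on GKZ systems.

The proof combines several known ideas. Pure sheaves on fans, and their decomposition, are due to Barthel, Brasselet, Fieseler and Kaup \cite{BBFK} and to Bressler and Lunts \cite{BL}. Borisov \cite{Bor} applied them to semigroup rings, and Tsang \cite{Tsa} used them to interpret \eqref{e:hstar}. Cohomology with coefficients in polynomials in logarithms is a unipotent form of the Mellin transform of Gabber and Loeser \cite{GL}. Such coefficients also underlie the toric Koszul duality of Braden and Lunts \cite{BrL}. The exterior algebra part of our complex is the standard one for toric varieties \cite{Tot}. What we add is that, with logarithmic coefficients, the variations attached to the faces of $P$ form a pure sheaf, and that this one sheaf computes the cohomology of every closure. We use \eqref{e:KS} to identify its summands. As in \cite{KS}, we work with compact supports, and we describe monodromy only on the graded pieces of $W_\bullet$.

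\subsection{Organization of the paper}
Section~\ref{s:pure} defines the polynomials $\beta_Q$. In Section~\ref{s:log} we construct the pure sheaf of a family of hypersurfaces, and in Section~\ref{s:closures} we prove Theorems~\ref{t:main} and~\ref{t:variation}. Section~\ref{s:projective} treats projective closures, and Section~\ref{s:several} treats degenerations with several parameters. Theorem~\ref{t:counter} is proved in Section~\ref{s:counter}.

\medskip
\noindent
{\it Notation and conventions.}
The character and cocharacter lattices of $T$ are $M$ and $N$. The orbit of a cone $\sigma \in \Sigma$ is $O_\sigma$, its dimension is $d_\sigma$, and $\sigma^\perp$ is taken in $M_\Q$. The empty face has dimension $-1$. We write $\Gr^W$ for $\bigoplus_r \Gr^W_r$. We use the six operations on mixed Hodge modules \cite{Sai}.

\section{Pure sheaves on lattice polytopes}\label{s:pure}

In this section we define the complexes that appear in Theorem~\ref{t:main}.

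\subsection{Pure sheaves}
Let $V = M_\Q \oplus \Q$, and let $\delta \in V^*$ be the last coordinate. For a face $G$ of $P$, let $V_G \subseteq V$ be the span of $G \times \{1\}$. Let $A_G$ be the ring of polynomial functions on $V_G$, with linear functions in degree one. A bar over a graded $A_G$-module denotes its reduction modulo the linear functions.

A \define{sheaf} $\cF$ on $P$ consists of a finitely generated graded $A_G$-module $\cF(G)$ for every face $G$, and of compatible $\Sym V^*$-linear restriction maps $\cF(G) \to \cF(G')$ for $G' \subseteq G$. Let $\cF(\partial G)$ be the inverse limit over the proper faces of $G$. The sheaf is \define{pure} if every $\cF(G)$ is free and surjects onto $\cF(\partial G)$.

Each face $Q$ has a \define{minimal pure sheaf} $\cI^Q$. It vanishes on faces that do not contain $Q$, and $\cI^Q(Q) = A_Q$. For $G \supsetneq Q$, the module $\cI^Q(G)$ is defined inductively as the minimal free cover of $\cI^Q(\partial G)$. Since $P$ is rational, \cite{BBFK,BL} give
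\begin{equation}\label{e:g}
\sum_j \dim \overline{\cI^Q(G)}_j \; s^j = g([Q,G];s).
\end{equation}
For $Q \ne G$ this polynomial has degree less than $(\dim G - \dim Q)/2$.

\subsection{The complex of a fan}
Let $h(\xi) = \min_{a \in P} \langle a, \xi \rangle$. For $\sigma \in \Sigma$, consider the face
\[
P_\sigma = \{ a \in P \mid \langle a, \xi \rangle = h(\xi) \text{ for all } \xi \in \sigma \}.
\]
It is non-empty exactly when $h$ is linear on $\sigma$. In that case we choose a lattice point $a \in P_\sigma$ and set
\[
W_\sigma = \sigma^\perp \oplus \Q (a,1) \subseteq V.
\]
This space does not depend on $a$, and it contains $V_{P_\sigma}$. Hence $W_\sigma^*$ acts on $\cF(P_\sigma)$, and we have a Koszul complex $\cF(P_\sigma) \otimes \ext W_\sigma^*$. The kernel of $W_\sigma^* \to (\sigma^\perp)^*$ is spanned by $\delta$. Define
\[
K_\sigma(\cF) = \begin{cases}
\ker \big[ \cF(P_\sigma) \otimes \ext W_\sigma^* \to \cF(\emptyset) \otimes \ext (\sigma^\perp)^* \big] & \text{if } P_\sigma \ne \emptyset, \\[2pt]
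\cF(\emptyset) \otimes \delta \wedge \ext (\sigma^\perp)^* & \text{if } P_\sigma = \emptyset.
\end{cases}
\]
The differential is the Koszul differential in the first case and zero in the second. For $\sigma \subseteq \tau$, restriction gives a chain map $K_\sigma(\cF) \to K_\tau(\cF)$. When $P_\sigma \ne \emptyset = P_\tau$, this makes sense because restricting coefficients to $\cF(\emptyset)$ sends $K_\sigma(\cF)$ into the multiples of $\delta$.

Orient the spaces $N_\R/\R\sigma$, and let $[\sigma:\tau] = \pm 1$ be the resulting incidence number when $\sigma$ is a facet of $\tau$. Let
\[
K(\Sigma,\cF) = \bigoplus_{\sigma \in \Sigma} K_\sigma(\cF)
\]
be the total complex. Its differential is the sum of the restrictions, weighted by $[\sigma:\tau]$, and of $(-1)^{\dim \sigma}$ times the differential of $K_\sigma(\cF)$. An element of $K_\sigma(\cF)$ of exterior degree $i$, with coefficient of degree $e$, has \define{degree} $m = d_\sigma + i - 1$ and \define{twist} $j = e + i$. The differential lowers the degree by one and preserves the twist. The homology is finite-dimensional, since this is so for each $K_\sigma(\cF)$.

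\begin{definition}
We let $\beta_{Q,j,m}$ be the dimension of the homology of $K(\Sigma,\cI^Q)$ in degree $m$ and twist $j$.
\end{definition}

If $Q \ne \emptyset$, then $\cI^Q(\emptyset) = 0$, and the complex is simply
\[
\bigoplus_{\sigma : \, Q \subseteq P_\sigma} \cI^Q(P_\sigma) \otimes \ext W_\sigma^*.
\]

\begin{example}\label{x:torus}
Let $\Sigma = \{0\}$ and $\dim P = n$. The Koszul complex resolves $\overline{\cI^Q(P)}$, so $\beta_Q = g([Q,P];s) z^{n-1}$ for $Q \ne \emptyset$. The long exact sequence of the kernel gives
\[
\beta_\emptyset = \big( g([\emptyset,P];s) - 1 \big) z^{n-1} + \big( (1 + sz)^n - 1 \big) z^{n-2}.
\]
By \eqref{e:hstar}, Theorem~\ref{t:main} at $z = -1$ is then \eqref{e:KS}.
\end{example}

\section{Logarithmic sheaves and hypersurfaces of tori}\label{s:log}

Throughout this section and the next we work in families over $\cB$, but we omit the factor $\cB$, and shifts by $\dim \cB$, from the notation. Thus $f$ is the universal Laurent polynomial, and $H^i_c$ denotes a direct image with compact supports on $\cB$. A toric resolution compactifies each $X_G^\circ$ with relative normal crossings boundary. Hence all the direct images below are admissible variations of mixed Hodge structure, and topological statements about them can be checked on a fiber.

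\subsection{Closures}
For a non-empty face $G$, let $T_G$ be the torus whose characters are the vectors of $M$ parallel to $G$. The part of $f$ supported on $G$ defines $X_G^\circ \subseteq T_G$. If $P_\sigma \ne \emptyset$, then there is a surjection $O_\sigma \to T_{P_\sigma}$ whose kernel is a torus. Let $U \subseteq Y$ be the open union of these orbits.

\begin{lemma}\label{l:closure}
If $P_\sigma \ne \emptyset$, then $X \cap O_\sigma$ is the preimage of $X^\circ_{P_\sigma}$. If $P_\sigma = \emptyset$, then $O_\sigma \subseteq X$.
\end{lemma}
\begin{proof}
In the first case, take a lattice point $a \in P_\sigma$. The function $x^{-a}f$ is regular on the affine chart of $\sigma$ and vanishes identically on no orbit. It therefore cuts out $X$ in this chart.

In the second case, refine $\Sigma$ by the normal fan of $P$. The refinement has a cone $\sigma'$ of codimension one in $\sigma$ that meets the relative interior of $\sigma$ and separates two different linear pieces of $h|_\sigma$. Then $P_{\sigma'}$ contains two points whose difference is not in $\sigma^\perp$. So the part of $f$ supported on $P_{\sigma'}$ is not a monomial on the general fiber $\C^*$ of $O_{\sigma'} \to O_\sigma$, and its zero locus dominates $O_\sigma$. By the first case this locus maps into $X$.
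\end{proof}

In particular $X$ is transverse to the orbits in $U$. Near a point of $X \cap O_\sigma \subseteq U$, the pair $(Y,X)$ is analytically the product of an affine toric variety with $(O_\sigma, X \cap O_\sigma)$.

\subsection{Logarithmic sheaves}
Let $\Gamma$ be a lattice. On the torus $\Spec \C[\Gamma]$, the constants and the branches of $\log(x^\gamma)/2\pi i$ span the Kummer variation, an extension of $\Gamma_\Q(-1)$ by $\Q(0)$. Its $k$-th symmetric power $\cP^k(\Gamma)$ consists of the polynomials of degree at most $k$ in these logarithms. It is an admissible variation, with constant graded pieces $\Sym^e \Gamma_\Q(-e)$ for $0 \le e \le k$. Each element of $\Gamma_\Q^*$ gives a partial derivative $\cP^k(\Gamma) \to \cP^{k-1}(\Gamma)(-1)$, which is a morphism of variations. By the polynomial Poincar\'e lemma,
\begin{equation}\label{e:poincare}
\cP^k(\Gamma) \to \cP^{k-1}(\Gamma) \otimes \Gamma_\Q(-1) \to \cP^{k-2}(\Gamma) \otimes \ext^2 \Gamma_\Q (-2) \to \cdots
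\end{equation}
is a resolution of $\Q(0)$. If $\Gamma$ is mapped to the units of a variety, we use the same notation for the pullback to that variety.

On $O_\sigma$, put $\cP^k_\sigma = \cP^k(\sigma^\perp \cap M)$. If $P_\sigma \ne \emptyset$, a lattice point $(\gamma,c) \in W_\sigma$ gives a unit $x^\gamma f^{-c}$ on the complement of $X$ in the affine chart of $\sigma$. With $j: O_\sigma \setminus X \to O_\sigma$, put
\[
\cR^k_\sigma = Rj_* \cP^k\big(W_\sigma \cap (M \oplus \Z)\big).
\]
Define $\cR^k_G$ on $T_G$ in the same way, using $V_G$ in place of $W_\sigma$. Since $j$ is affine, $\cR^k_\sigma[d_\sigma]$ is a mixed Hodge module. It contains $\cP^k_\sigma[d_\sigma]$, because the latter has no subobject supported on $X$.

We drop the index $k$ to denote the direct limit over $k$. The groups $H^i_c$ with coefficients in $\Q$ or $Rj_*\Q$ have non-negative weights. So $\Gr^W_r H^i_c$ with coefficients in $\cP^k_\sigma$, $\cR^k_\sigma$ or $\cR^k_G$ is independent of $k$ once $2k > r$, and this is what we mean by $\Gr^W_r$ of the limit. Sequences that are exact in the limit remain exact after applying $\Gr^W_r$.

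The limit is useful because of the following elementary fact. If a lattice acts on a polynomial ring over $\Q$ by linearly independent translations, then
\begin{equation}\label{e:translation}
\begin{gathered}
\text{the higher cohomology vanishes, and the invariants are} \\
\text{the polynomials on the quotient by the span of the lattice.}
\end{gathered}
\end{equation}
Indeed, the difference operator is surjective on polynomials in one variable. For example, $\cR_\sigma$ is a single sheaf. Its sections are the polynomials in the logarithms of monomials and of $f$, where $\log f$ is allowed only away from $X$.

For $G \ne \emptyset$ we define
\[
H_G = H^{\dim G}_c(T_G, Rj_*\Q), \qquad \cC_G = H^{\dim G}_c(T_G,\cR_G),
\]
and we set $H_\emptyset = \cC_\emptyset = \Q(0)$. Finally, let
\[
\cV(G) = \bigoplus_r (\Gr^W_r \cC_G)^\vee.
\]
The partial derivatives make $\cV(G)$ a graded $A_G$-module in the semisimple category of polarizable variations of Hodge structure on $\cB$. Here the degree $e$ part of $A_G$ is given the type $\Q(e)$.

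We will use the weak Lefschetz theorem \cite[Proposition~3.9]{DK}. For a sch\"on hypersurface $Z$ of a $d$-dimensional torus $T'$ with $d$-dimensional Newton polytope, it says that the Gysin map $H^i_c(Z)(-1) \to H^{i+2}_c(T')$ is bijective for $i > d-1$ and surjective for $i = d-1$. The last kernel, untwisted, is $H^{d-1}_{c,\prim}(Z)$. Also $H^i_c(Z) = 0$ for $i < d-1$, since $Z$ is smooth and affine.

\begin{lemma}\label{l:free}
Let $G$ be a non-empty face of dimension $d$. Then $H^i_c(T_G,\cR_G) = 0$ for $i \ne d$, and there is an exact sequence
\begin{equation}\label{e:HG}
0 \to \Q(0) \to H_G \to H^{d-1}_{c,\prim}(X^\circ_G)(-1) \to 0,
\end{equation}
whose last term is zero if $d = 0$. The module $\cV(G)$ is free, with $\overline{\cV(G)} = (\Gr^W H_G)^\vee$.
\end{lemma}
\begin{proof}
Consider the triangle $\Q_{X_G^\circ}(-1)[-2] \to \Q_{T_G} \to Rj_*\Q$. Weak Lefschetz gives \eqref{e:HG}, and shows that $H^i_c(T_G,Rj_*\Q) = 0$ for $i \ne d$. The same vanishing follows for $\cR_G^k$, which is an iterated extension of Tate twists of $Rj_*\Q$. Applying $H^d_c \circ Rj_*$ to \eqref{e:poincare} therefore gives a resolution of $H_G$ with terms $\cC_G \otimes \ext^i V_G(-i)$. Its graded dual is the Koszul complex of $\cV(G)$. So $\cV(G)$ has no higher Koszul homology, and it is free on $(\Gr^W H_G)^\vee$.
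\end{proof}

\subsection{Boundary maps}
Let $j_\sigma: O_\sigma \to Y$ be the inclusion. It is affine, so $j_{\sigma!}$ is exact on mixed Hodge modules. Suppose that $\sigma$ is a facet of $\tau$ and that $P_\tau \ne \emptyset$. The units attached to $W_\tau$ are defined on the whole chart of $\tau$, away from $X$. Applying $Rj_*$ to their logarithmic sheaf gives an object on this chart. By transversality it restricts to $\cR^k_\tau$ on $O_\tau$, and to a subobject of $\cR^k_\sigma$ on $O_\sigma$. The connecting morphism for $O_\tau \subseteq O_\sigma \cup O_\tau$ therefore gives a \define{boundary map} of mixed Hodge modules
\[
j_{\tau!} \cR^k_\tau[d_\tau] \to j_{\sigma!} \cR^k_\sigma[d_\sigma].
\]
In the same way we have boundary maps for the $\cP^k_\sigma$, now for all cones of $\Sigma$. These maps commute with partial derivatives. Their sum has square zero: the composites leaving $O_\tau$ factor through those of the single object on the chart of $\tau$, where they are successive connecting maps for the filtration by dimension of orbits.

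The next proposition says that the cohomology of these objects, with its boundary maps, depends only on the faces $P_\sigma$.

\begin{proposition}\label{p:compare}
There are morphisms $\iota_{G'G}: \cC_{G'} \to \cC_G$ for all faces $G' \subseteq G$, compatible with composition and with partial derivatives, that have the following properties.
\begin{enumerate}
\item For every $\sigma$, the group $H^i_c(O_\sigma,\cP_\sigma)$ is $\cC_\emptyset$ if $i = d_\sigma$, and is zero otherwise. The boundary maps induce $[\sigma:\tau]$.
\item If $P_\sigma \ne \emptyset$, then $H^i_c(O_\sigma,\cR_\sigma)$ is $\cC_{P_\sigma}$ if $i = d_\sigma$, and is zero otherwise. The boundary maps induce $[\sigma:\tau] \, \iota_{P_\tau P_\sigma}$.
\item The inclusion $\cP_\sigma \to \cR_\sigma$ induces $\iota_{\emptyset P_\sigma}$, which is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
We first argue topologically. Let $\P$ be the projective toric variety of $P$, with orbits $T_G$, and let $\pi: U \to \P$ be the toric morphism. A subscript $+$ denotes the non-negative real part. Thus $\P_+$ is homeomorphic to $P$, with open faces $T_{G,+}$. Let $T_c \subseteq T$ be the compact torus. The action gives proper surjections $\P_+ \times T_c \to \P$ and $\rho: U_+ \times T_c \to U$.

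The argument of a monomial is a continuous circle-valued function on $\P_+ \times T_c$. So is $\arg f = \arg x^a + \arg(x^{-a}f)$, away from the preimage of the hypersurface. Let $\cG$ be the sheaf of rational polynomials in these arguments divided by $2\pi$, where $\arg f$ is allowed only away from the hypersurface. The fiber of $\rho$ over a point of $O_\sigma$ is a torus with fundamental group $N \cap \R\sigma$. An element $\xi$ of $N \cap \sigma$ acts on the stalk of $\pi^*\cG$ as translation by $(\xi,-h(\xi))$, or by $\xi$ if the point lies on $X$. By \eqref{e:translation}, $R\rho_*\pi^*\cG$ is a single sheaf whose restriction to $O_\sigma$ is $\cR_\sigma$. It contains the limits of the objects used to define the boundary maps, so these are its connecting maps.

For a complex $\cE$ on $\P_+$, put
\[
\Theta(\cE) = R\Gamma_c(\P_+ \times T_c, \, \cG \otimes \cE).
\]
By base change and the projection formula, for each locally closed union of orbits $Z \subseteq U$ we have
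\[
R\Gamma_c(Z, R\rho_*\pi^*\cG) = \Theta(R\pi_! \Q_{Z_+}),
\]
compatibly with connecting maps. The same holds on $\P$ itself.

Orient the faces of $P$, and let $\Delta_G$ be $\Q_{T_{G,+}}[\dim G]$, extended by zero. Then $R\Gamma_c(\Delta_G) = \Q$, and $\Theta(\Delta_G) = \cC_G$ by Lemma~\ref{l:free}. The Verdier dual of $\Delta_G$ is the constant sheaf on the closed face $G$. Hence, for non-empty $G' \subseteq G$, the map
\begin{equation}\label{e:hom}
R\Gamma_c : \Hom(\Delta_{G'},\Delta_G) \to \Hom(\Q,\Q)
\end{equation}
is bijective. Let $\iota_{G'G}$ be $\Theta$ of the morphism corresponding to the identity. These maps compose correctly. They commute with derivatives, which act on $\cG$.

In logarithmic coordinates, $O_{\sigma,+} \to T_{P_\sigma,+}$ is a surjection of real vector spaces. So the orientations identify $R\pi_!\Q_{O_{\sigma,+}}[d_\sigma]$ with $\Delta_{P_\sigma}$, compatibly with $R\Gamma_c$. The connecting map from $O_{\tau,+}$ to $O_{\sigma,+}$ induces $[\sigma:\tau]$ on $R\Gamma_c$. By \eqref{e:hom}, its direct image is $[\sigma:\tau]$ times the distinguished morphism. This proves (2).

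Now replace $\cG$ by its subsheaf $\cG_0$ of polynomials that do not involve $\arg f$. It is pulled back from $T_c$, and $R\Gamma(T_c,\cG_0) = \Q$ by \eqref{e:translation}. So the corresponding functor is just $R\Gamma_c$, and the argument applies on all of $Y_+ \times T_c$. This proves (1). The inclusion $\cG_0 \subseteq \cG$ gives compatible maps $\iota_{\emptyset G}$ as in (3). Each is the composite of the injections $\Q(0) \to H_G \to \cC_G$ from the proof of Lemma~\ref{l:free}.

It remains to check that these maps respect Hodge structures. Write $O_\sigma = T_G \times (\C^*)^e$, where $G = P_\sigma$. The isomorphism in (2) is the product with the generator of $H^e_c((\C^*)^e) = \Q(0)$, followed by the map induced by $\pi^*\cR_G \to \cR_\sigma$. The generator in (1) comes from $H^{d_\sigma}_c(O_\sigma) = \Q(0)$. If $G'$ is a non-empty facet of $G$, then $\iota_{G'G}$ is induced, up to sign, by a boundary map on $\P$. Every other $\iota_{G'G}$ with $G' \ne \emptyset$ is a composite of these.
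\end{proof}

\subsection{The pure sheaf of a hypersurface}
The duals of the maps $\iota_{G'G}$ make $\cV$ a sheaf on $P$, with values in polarizable variations.

\begin{proposition}\label{p:pure}
The sheaf $\cV$ is pure, and $\cV \cong \bigoplus_{Q \subseteq P} L_Q^\vee \otimes \cI^Q$. Along a sch\"on arc with associated function $\nu$,
\begin{equation}\label{e:LQ}
E(L_Q;u,v,w) = w^{\dim Q + 1} \lc(Q,\nu;u,v).
\end{equation}
\end{proposition}
\begin{proof}
Freeness is Lemma~\ref{l:free}. To prove surjectivity, fix a non-empty face $G$ of dimension $d$, and consider the cellular complex
\begin{equation}\label{e:cellular}
0 \to \cC_\emptyset \to \bigoplus_{\dim G' = 0} \cC_{G'} \to \cdots \to \bigoplus_{\dim G' = d-1} \cC_{G'} \to \cC_G,
\end{equation}
where $G'$ runs over the faces of $G$. Without its first term, this complex computes $\Theta$ of the constant sheaf on the closed face $G$. That is the cohomology of a sheaf on the closure $\overline{T}_G \subseteq \P$ which restricts to $\cR_{G'}$ on each orbit $T_{G'}$.

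Put $\Gamma = V_G \cap (M \oplus \Z)$ and $Z = T_G \setminus X_G^\circ$. By transversality, the local fundamental groups of $Z$ in $\overline{T}_G$ are lattices acting on $\cP(\Gamma)$ by independent translations. By \eqref{e:translation}, our sheaf is the derived direct image of $\cP(\Gamma)$ from $Z$. Its cohomology is thus $H^*(Z,\cP(\Gamma))$.

Write $f = \sum c_a x^a$. The units attached to $\Gamma$ embed $Z$ in $T' = \Spec \C[\Gamma]$ as the hypersurface $\sum_{a \in G} c_a x^{(a,1)} = 1$. Its Newton polytope is the pyramid over $G$, of dimension $d+1$. It is sch\"on: the faces containing the apex give smooth hypersurfaces by Euler's identity, and the others do by hypothesis. The Poincar\'e dual form of weak Lefschetz gives $H^i(T',Z;\Q) = 0$ for $i \le d$. The same then holds with coefficients in $\cP(\Gamma)$, which is filtered by constant sheaves. Since $H^*(T',\cP(\Gamma)) = \Q$ by \eqref{e:translation}, the complex \eqref{e:cellular} is exact. Its dual shows that $\cV(G)$ surjects onto the families of sections over the facets of $G$ that agree on faces of codimension two. This is $\cV(\partial G)$, so $\cV$ is pure.

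The decomposition of pure sheaves \cite[Theorem~2.3]{BBFK} is formal, and it holds in our semisimple category. Indeed, suppose that $\cV \cong \bigoplus (L'_Q)^\vee \otimes \cI^Q$ on the proper faces of $G$. The free module $\cV(G)$ surjects onto $\cV(\partial G)$. So it is the sum of a minimal free cover of $\cV(\partial G)$ and a free module mapping to zero. We call the generators of the latter $(L'_G)^\vee$, and the decomposition extends to $G$. By \eqref{e:g} and Lemma~\ref{l:free},
\begin{equation}\label{e:Hdecomp}
[H_G] = \sum_{Q \subseteq G} [L'_Q] \, g([Q,G];\L)
\end{equation}
in the Grothendieck group of variations, where $\L = [\Q(-1)]$.

Now restrict to a sch\"on arc. For $\dim G > 0$, \cite[Corollary~5.11]{KS} and \cite[Corollary~5.12]{Sta} state that
\[
1 + uvw^2 E\big(H^{\dim G - 1}_{c,\prim}(X_{G,\infty}^\circ)\big) = h^*(G,\nu;u,v,w).
\]
By \eqref{e:HG} the left side is $E(H_G)$. For vertices and the empty face, $E(H_G) = 1 = h^*$. Comparing \eqref{e:Hdecomp} with \eqref{e:hstar} and using induction on $G$, we obtain \eqref{e:LQ} for $L'_Q$. Taking a constant arc shows that $L'_Q$ is pure of weight $\dim Q + 1$. By the degree bound on $g$, all terms of \eqref{e:Hdecomp} with $Q \ne G$ have weight less than $\dim G + 1$. Hence $L'_G = \Gr^W_{\dim G + 1} H_G = L_G$.

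The reference \cite{Sta} works over $\C(t)$, but this is no restriction. Choose a polynomial that vanishes outside $\cB$ but not identically on the arc $f$, and let $f'$ be a sufficiently long truncation of $f$. Then $f'$ has the same $\nu$ and the same initial forms, and the polynomial has the same leading term on all the arcs $f + \epsilon(f' - f)$ with $|\epsilon| < 2$. So these arcs lie in $\cB$. Their limit Hodge numbers and eigenvalues are independent of $\epsilon$ by \cite{Sch}.
\end{proof}

\section{Refined limit mixed Hodge numbers of closures}\label{s:closures}

In this section we resolve the constant sheaf of $X$ by logarithmic sheaves and deduce the main theorems.

\subsection{A resolution of the constant sheaf}
Fix $k \ge 1$. Combining the boundary maps with the differential of \eqref{e:poincare}, we form two complexes of mixed Hodge modules on $Y$. Their terms in degree $d_\sigma + i$ are
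\begin{align*}
\cA^k &: \quad j_{\sigma!} \cP_\sigma^{k-i}[d_\sigma] \otimes \ext^i \sigma^\perp(-i) && \text{for all } \sigma \in \Sigma, \\
\cD^k &: \quad j_{\sigma!} \cR_\sigma^{k-i}[d_\sigma] \otimes \ext^i W_\sigma(-i) && \text{for } P_\sigma \ne \emptyset.
\end{align*}
Let $\cA^k_U \subseteq \cA^k$ be the subcomplex given by the cones with $P_\sigma \ne \emptyset$. It is also a subcomplex of $\cD^k$. Exterior multiplication by $(a,1)$, for $a \in P_\sigma$, defines a map of complexes
\[
\cA_U^{k-1}(-1)[-1] \to \cD^k/\cA^k_U.
\]
It is independent of $a$, since two choices differ by an element of $\sigma^\perp$. Let $\cT^k$ be the pushout of this map and of the inclusion of $\cA_U^{k-1}(-1)[-1]$ in $\cA^{k-1}(-1)[-1]$.

\begin{lemma}\label{l:resolution}
In the derived category of mixed Hodge modules on $Y$, we have $\cA^k \cong \Q_Y$ for $k \ge 0$ and $\cT^k \cong \Q_X(-1)[-1]$ for $k \ge 1$.
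\end{lemma}
\begin{proof}
Filter $\Q_Y$ by the dimension of the orbits. The $d$-th graded piece is the mixed Hodge module $\bigoplus_{d_\sigma = d} j_{\sigma!}\Q[d]$, placed in degree $d$. Hence $\Q_Y$ is isomorphic to the complex formed by these modules and their connecting maps \cite[Section~3.1]{BBD}. By \eqref{e:poincare} and the exactness of $j_{\sigma!}$, the inclusion of this complex in $\cA^k$ is a quasi-isomorphism.

We therefore have a morphism
\[
\phi: \Q_Y(-1)[-1] \cong \cA^{k-1}(-1)[-1] \to \cT^k.
\]
The restriction of $\cT^k$ to $O_\sigma$ consists of the terms indexed by $\sigma$. If $P_\sigma = \emptyset$, then $\phi$ is an isomorphism on $O_\sigma$, and $O_\sigma \subseteq X$ by Lemma~\ref{l:closure}. If $P_\sigma \ne \emptyset$, then by \eqref{e:poincare} the restriction is the cone of $\Q \to Rj_*\Q$, which is $\Q_{X \cap O_\sigma}(-1)[-1]$. Here $\phi$ sends $1$ to the class of $(a,1)$, which is the Kummer class of $x^a/f$. This function has a simple pole along $X \cap O_\sigma$, so its class generates $R^1j_*\Q$. Thus $\cT^k$ is supported on $X$, and $\phi$ is an isomorphism at every point of $X$.
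\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:variation}]
By Lemma~\ref{l:resolution}, there is a spectral sequence of admissible variations
\[
E_1^{p,q} = H^q_c(Y, (\cT^k)^p) \Longrightarrow H^{p+q-1}_c(X)(-1).
\]
Apply the exact functor $\Gr^W_r$, and take $k$ large. By Proposition~\ref{p:compare}, only the row $q = 0$ remains. For the quotient terms this uses the injectivity in part (3). In degree $p = d_\sigma + i$, the contribution of $\sigma$ to this row is $\Gr^W_r$ of
\[
\frac{\cC_{P_\sigma} \otimes \ext^i W_\sigma}{\cC_\emptyset \otimes \ext^i \sigma^\perp}(-i) \quad \text{if } P_\sigma \ne \emptyset, \qquad
\cC_\emptyset \otimes \ext^{i-1} \sigma^\perp (-i) \quad \text{if } P_\sigma = \emptyset.
\]
The differential is built from the derivative and the maps $[\sigma:\tau]\,\iota$. When $P_\tau = \emptyset \ne P_\sigma$, the latter are followed by exterior multiplication by $(a,1)$.

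Now dualize and sum over $r$. The quotient becomes the kernel defining $K_\sigma(\cV)$, and the derivative becomes the Koszul differential. Multiplication by $(a,1)$ becomes contraction, which identifies $\delta \wedge \ext (\sigma^\perp)^*$ with $\ext (\sigma^\perp)^*$. We obtain $K(\Sigma,\cV)$, with $m = p-1$. Hence
\[
\Gr^W\big(H^m_c(X)(-1)\big)^\vee \cong H_m(K(\Sigma,\cV)).
\]
By Proposition~\ref{p:pure}, $K(\Sigma,\cV) \cong \bigoplus_Q L_Q^\vee \otimes K(\Sigma,\cI^Q)$, where the part of twist $j$ in $K(\Sigma,\cI^Q)$ has type $\Q(j)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The general fiber of $X^\circ$ is sch\"on with Newton polytope $P$ \cite[Section~5.1]{KS}. So $f$ defines a meromorphic arc in $\cB$, and by Lemma~\ref{l:closure} the closure $X$ is pulled back from the family over $\cB$. The polynomial $E$ depends only on the variations $\Gr^W_r$. It is additive, and a twist by $\Q(-1)$ multiplies it by $uvw^2$. Now combine Theorem~\ref{t:variation} with \eqref{e:LQ}.
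\end{proof}

\section{Projective hypersurfaces}\label{s:projective}

In this section $\dim P = n$ and $\Sigma$ is the normal fan of $P$.

\begin{proof}[Proof of Corollary~\ref{c:projective}]
The cones $\sigma$ correspond to the non-empty faces $G$, and $W_\sigma = V_G$. For $Q \ne \emptyset$, the complex $K_\sigma(\cI^Q)$ is therefore a resolution of $\overline{\cI^Q(G)}$. So $K(\Sigma,\cI^Q)$ is quasi-isomorphic to the cellular complex
\[
\bigoplus_{Q \subseteq G \subseteq P} \overline{\cI^Q(G)}, \qquad \text{with } G \text{ in degree } \dim G - 1.
\]
For $Q = P$ this gives $z^{n-1}$. For $Q \ne P$, the part of twist zero is the augmented chain complex of $R$, which is acyclic. By \eqref{e:g}, positive twists occur only when $\dim G \ge \dim Q + 3$. This gives the range of $m$ and the cases $c \le 3$. The bound on Jordan blocks follows, because $L_Q(1)$ is a graded piece of the cohomology of a variety, of weight $\dim Q - 1$, and $L_\emptyset$ is constant.

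Let $c = 4$. Then only twist one remains. The sheaf $\cI^Q$ is obtained by extension of scalars from the minimal pure sheaf of the empty face of $R$. It follows inductively from the definition that, on a face of $R$, the degree one part of the latter is the space of all functions on the vertices. Its reduction is the quotient by the affine functions. So our complex is the restriction map from a space of dimension $f_0 - 4$, attached to $R$, to a space of dimension $2f_1 - 3f_2$, attached to its facets. The kernel has dimension $\kappa(R)$. By Euler's relation, the cokernel has dimension $\kappa(R) + f_0 - f_2$.
\end{proof}

\begin{example}\label{x:gyro}
Let $R_1$ be the convex hull of the four \emph{equatorial} points $(\pm 1,\pm 1,0)$ and of the two \emph{ridges} with endpoints $(\pm 1,0,1)$ and $(0,\pm 1,-1)$. It has $f_0 = f_2 = 8$. Four facets are triangles. The others are parallelograms, each spanned by a ridge and an equatorial edge. A function that is affine on each facet is affine on the equator. If it vanishes there, then it is constant on each ridge. Hence $\kappa(R_1) = 1$.

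Now move the equatorial points slightly, to rational points that are not coplanar. Fix one end of each ridge, and move the other end onto the line where the planes of the two adjacent quadrilaterals meet. After dilating, we get a lattice polytope $R_2$ of the same combinatorial type. Given a function that is affine on each facet of $R_2$, subtract an affine function so that it vanishes on the equator. In projective space, the line of a ridge meets the lines of two skew equatorial edges, necessarily at distinct points. The homogenized function vanishes at both points, and hence on the ridge. So $\kappa(R_2) = 0$.

Let $\phi_i(x_3,x_4,x_5)$ be a general complex Laurent polynomial with Newton polytope $R_i$, and consider the sch\"on hypersurface
\[
t^{-1} x_1x_2 + 1 + x_1^3 + x_2^3 + x_6 \, \phi_i(x_3,x_4,x_5) = 0.
\]
Its Newton polytope is the join of a triangle $Q$ with $R_i$. By Corollary~\ref{c:projective}, only faces of dimension at most two contribute to $H^4$, and
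\[
\beta_Q = \kappa(R_i) \, s \, (z^5 + z^4).
\]
On all these faces other than $Q$ the coefficients are constant. The variation $L_Q(1)$ is the first cohomology of a plane cubic degenerating to a triangle, so its monodromy is a Jordan block of size two. Thus $\Gr^W H^4(X_\infty)$ has one such block for $i = 1$, and has trivial monodromy for $i = 2$. In particular, the last bound in Corollary~\ref{c:projective} is attained.
\end{example}

\section{Degenerations with several parameters}\label{s:several}

Let $\K_r = \C(t_1,\ldots,t_r)$, and let the parameters tend to zero one after another. A polarizable variation $H$ on a Zariski open subset of $\C^r$ has a graded limit $\lim H = \Gr^M H_\infty$ along $t_1 = 0$. This is a sum of polarizable variations on a Zariski open subset of $\C^{r-1}$ \cite{Sch,Sai}. Let $E_0$ be the Hodge polynomial in $u$ and $v$. For $H$ pure of weight $e$, define
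\[
E_r(H;u,v,w_1,\ldots,w_r) = w_1^e \, E_{r-1}(\lim H;u,v,w_2,\ldots,w_r),
\]
and extend additively to mixed variations. In this section we forget eigenvalues, so $E_r$ is unchanged on passing to a finite cover. With this convention $E_1 = E$. We put $s_i = uv \, w_i^2 \cdots w_r^2$, with $s_{r+1} = uv$.

A Laurent polynomial $f$ over $\K_r$ determines a subdivision $\cS$ of $P$ by the $t_1$-adic valuation. Each cell $F$ has an initial form $f_F$ over $\C(t_2,\ldots,t_r)$, and $f_F$ has its own variation $L_F$. We call $f$ \define{sch\"on} if every $f_F$ is sch\"on, the case $r = 0$ being the usual condition. For a cell $F$, possibly empty, define polynomials $l_Q(\cS,F;s)$ recursively by requiring that for each face $G \supseteq F$,
\begin{equation}\label{e:localh}
\sum_{F \subseteq Q \subseteq G} l_Q(\cS,F;s) \, g([Q,G];s) = \sum_{F'} (s-1)^{\dim G - \dim F'} g([F,F'];s).
\end{equation}
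Here $F'$ runs over the cells containing $F$ whose smallest containing face is $G$. These are the local $h$-polynomials of \cite{KS2}.

\begin{theorem}\label{t:iterated}
Let $f$ be sch\"on over $\K_r$, with $r \ge 1$, and let $X$ be the closure of its zero locus in any toric variety. Then
\[
s_1 \sum_m E_r(H^m_c(X)) \, z^m = \sum_{Q \subseteq P} E_r(L_Q) \, \beta_Q(s_1,z),
\]
and the polynomials $E_r(L_Q)$ are determined by the recursion
\[
E_r(L_Q) = w_1^{\dim Q + 1} \sum_{F \in \cS, \, F \subseteq Q} E_{r-1}(L_F) \, l_Q(\cS,F;s_2),
\]
which starts from $E_0(L_F) = \lc(F,0;u,v)$.
\end{theorem}
\begin{proof}
The first formula follows from Theorem~\ref{t:variation}, and the initial value follows from \eqref{e:LQ}. For the recursion, specialize $(t_2,\ldots,t_r)$ to a general point $b$. This gives a sch\"on family in $t_1$ with subdivision $\cS$. For a non-empty face $G$, \cite[Corollary~5.2]{KS} says that the motivic nearby fiber of $X_G^\circ$ is
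\[
\sum_{F'} [X^\circ_{F'}] (1 - \L)^{\dim G - \dim F'},
\]
summed over the interior cells of $G$. Its Hodge realization is the class of the limit mixed Hodge structure \cite[Chapter~11]{PS}. The triangle in the proof of Lemma~\ref{l:free} gives
\[
\L [X_G^\circ] = (\L - 1)^{\dim G} - (-1)^{\dim G}[H_G],
\]
and similarly for cells. Since $\sum_{F'} (-1)^{\dim G - \dim F'} = 1$, we get
\[
[\lim H_G]_b = \sum_{F'} [H_{F'}]_b \, (\L - 1)^{\dim G - \dim F'}
\]
in the Grothendieck group of Hodge structures. Expand both sides by \eqref{e:Hdecomp}. By \eqref{e:localh} and induction on $Q$,
\[
[\lim L_Q]_b = \sum_{F \subseteq Q} [L_F]_b \, l_Q(\cS,F;\L).
\]

After moving any negative terms across, this says that two polarizable variations have isomorphic fibers at every general point $b$. At a very general point, an isomorphism is a Hodge class all of whose parallel transports are Hodge classes. Monodromy preserves a lattice and a definite form on the space of such classes, so it acts there through a finite group. The two variations are therefore isomorphic on a finite cover. Applying $E_{r-1}$ gives the recursion.
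\end{proof}

\section{Sch\"on subvarieties of higher codimension}\label{s:counter}

We finish with the curves of Theorem~\ref{t:counter}. The first is the union of an elliptic curve and a line, whose tropicalizations overlap along a segment. Exchanging the two strands over this segment produces a rational curve.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $C_1$ be the disjoint union of the line $\{ x_2 = t, \ x_3 = 3 \}$ and the curve
\[
t(x_1 + x_1^{-1} + x_2 + x_2^{-1}) + 1 = 0, \qquad x_3 = \frac{x_1 - 2}{x_1 - 1}.
\]
The latter is a maximally degenerate elliptic curve with eight punctures. Its tropicalization consists of the boundary of the square with corners $(\pm 1,\pm 1,0)$, a diagonal ray leaving each corner, and two rays in the directions $\pm e_3$ leaving each of the points $(0,\pm 1,0)$. Its initial degenerations are $\P^1 \setminus \{0,1,\infty\}$ at the corners, $\P^1 \setminus \{0,1,2,\infty\}$ at $(0,\pm 1,0)$, and $\C^*$ elsewhere.

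The line contributes a copy of $\C^*$ at each point $(\omega_1,1,0)$, and this copy is disjoint from the initial degeneration of the elliptic curve. Indeed, inside the top side of the square, $x_2/t$ reduces to $1$ on the line and to $-1$ on the curve. At the two top corners, $x_3$ reduces to $3$ on the line and to $1$ or $2$ on the curve. So $C_1$ is sch\"on. Its refined limit Hodge-Deligne polynomial is
\[
(uvw^2 - 1) + \big( uvw^2 - (1+uv)w + 1 - 8 \big).
\]

Let $C_2$ be the image of $\P^1$, with coordinate $\zeta$ and with ten points removed, under the map
\begin{gather*}
x_1 = \frac{(\zeta - t^4)(\zeta - 2t^6)}{t \zeta (\zeta - 1)(\zeta - t^2)}, \qquad
x_2 = \frac{t(\zeta - 1)(\zeta - 2t^6)}{(\zeta - t^2)(\zeta - t^4)}, \\
x_3 = \frac{(\zeta - 2t^{-1})(\zeta - 2t^3)}{(\zeta - t^{-1})(\zeta - t^3)}.
\end{gather*}
Put $\lambda = \ord \zeta$. As $\lambda$ increases, the tropicalization comes in from the right along the line $(\omega_1,1,0)$. It turns at the corners $(-1,1,0)$, $(-1,-1,0)$, $(1,-1,0)$ and $(1,1,0)$ when $\lambda = 0,2,4,6$, and it leaves to the left along the same line. The punctures $1, t^2, t^4, 2t^6$ give the diagonal rays. The zeros and poles of $x_3$ give the rays in the directions $\pm e_3$, at $\lambda = -1$ and $\lambda = 3$. So $C_1$ and $C_2$ have the same tropical variety.

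The reductions are $\P^1 \setminus \{0,1,\infty\}$ at the four turns, $\P^1 \setminus \{0,1,2,\infty\}$ at $\lambda = -1,3$, and $\C^*$ elsewhere. The formulas show that each is embedded in $(\C^*)^3$ by the reduced coordinates. The only points covered twice are those of the top side, by $-2 \le \lambda \le 0$ and by $6 \le \lambda \le 8$. Inside this side, $x_2/t$ reduces to $1$ on the first strand and to $2$ on the second. At the corners, $x_3$ reduces to $1$ or $2$ on the first strand and to $4$ on the second. So the two reductions are disjoint.

Over each rational point $\omega$ we thus have a finite map of affinoids that is a closed embedding on reductions. It is therefore a closed embedding, and $\init_\omega C_2$ is the union of the reductions. Hence $C_2$ is sch\"on and isomorphic to $\P^1$ minus ten points, and $\init_\omega C_2 \cong \init_\omega C_1$ for all $\omega$. Its refined limit Hodge-Deligne polynomial is $uvw^2 - 9$.
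\end{proof}

At $w = 1$ both polynomials equal $uv - 9$, as \cite[Theorem~1.2]{KS} requires.

\end{document}
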